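\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}}

\title{\MakeUppercase{The Optimal Trade-off between Stability and Quality
for Dynamic Minimum-Weight Matchings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm for a changing input has \emph{recourse} $r$ if each update
causes at most $r$ changes to its solution. We determine the trade-off between
recourse and solution quality for minimum-weight perfect matchings on a dynamic
set of at most $n$ points in a metric space. There are constants $c,C>0$ such
that for $C\log n\le r\le n$ the best possible approximation ratio is
\[
\Theta\!\left(\frac{\log n}{\log(r/\log n)}\right),
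\]
while for $r<c\log n$ no ratio that depends only on $n$ can be guaranteed. Our
algorithm is deterministic, supports insertions and deletions in any metric,
and bounds the recourse in the worst case. Our lower bounds hold on the line,
without deletions, for amortized recourse, and for randomized algorithms that
know the future. The algorithm maintains a chain of matchings, each optimal for
an input at a prescribed distance from the current one. The same method solves
the two-stage robust matching problem in general metrics and applies to fully
dynamic bipartite matching.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many optimization problems must be solved again and again while their input
changes. If a solution represents commitments, such as pairs of people who
share a ride, then revising it has a cost of its own. We then want an algorithm
that is \emph{stable}: a small update should cause few revisions. For spanning
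trees and Steiner trees under insertions, stability is cheap, since a constant
number of changes per update suffices for a constant
approximation~\cite{ggk,msvw}.

Minimum-weight perfect matchings behave differently. Take the points
$1,2,\dots,2m$ on a line and insert $0$ and $2m+1$. The new optimal matching
shares no edge with the old one. We can instead keep the old edges and add one
long edge, but the losses from such repairs accumulate. Moreover, a single
insertion can lower the optimal weight by an arbitrary factor, so a good
matching can suddenly become a very bad one. The trade-off between stability
and quality for this problem has been studied in several
papers~\cite{msv,bft,bss}, but it has remained open, even on the line.

Our approach is related to an idea of Meulemans, Speckmann, Verbeek and
Wulms~\cite{msvw-stab}. They call a solution \emph{$k$-optimal} if it is optimal
for some input within distance $k$ of the actual input, and they stabilize
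kinetic spanning trees by recomputing only when the current tree stops being
$k$-optimal. Their analysis excludes insertions and deletions, and its quality
guarantee needs well-spread points. Our algorithm for matchings has
neither restriction. In their terms, we choose the \emph{cheapest} $k$-optimal
solution, and we link such solutions for geometrically growing values of $k$.

\mypar{Results and organization}
Section~\ref{sec:framework} defines the problem and shows that we may maintain
a multigraph with the right degree parities instead of a matching. For every
$L\ge1$, Section~\ref{sec:amortized} gives a $(2L-1)$-approximation with
amortized recourse $O(Ln^{1/L})$. Section~\ref{sec:worst} achieves this
recourse in the worst case, with ratio $20L$. In particular, ratio $O(\log n)$
is possible with recourse $O(\log n)$. Section~\ref{sec:lower} proves matching
lower bounds, which lead to our main result, Theorem~\ref{thm:main}. Each of
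these three sections first develops a general tool and then applies it.
Section~\ref{sec:variants} treats two variants, and
Section~\ref{sec:conclusion} lists what remains open.

\mypar{Related work}
Matuschke, Schmidt-Kraepelin and Verschae~\cite{msv} introduced a two-stage
model in which $2k$ points arrive at once. If $k$ is known in advance, they
obtain a $3$-approximation in any metric by deleting at most $k$ edges. For
unknown $k$ their result covers only the line, with ratio $10$ and $2k$
deletions. We obtain ratio $9$ with $k$ deletions in every metric.

Bhore, Filtser and T\'oth~\cite{bft} study arbitrarily long sequences of
insertions. Against an oblivious adversary they achieve expected ratio
$O(D\log\Phi)$ with recourse $O(\log\Phi)$, where $D$ is the doubling dimension
and $\Phi$ the aspect ratio. Their deterministic algorithm has recourse
$O(\log^2n)$, but it is compared with the minimum spanning tree, which can be
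arbitrarily heavier than the optimal matching. They also prove that recourse
$r$ forces ratio $\Omega(\log n/(r\log r))$. This bound leaves room for a
constant ratio with logarithmic recourse, which we rule out. Recently, de Berg,
Schmidt-Kraepelin and Stef~\cite{bss} gave a $2$-approximation on the line with
recourse $O(\sqrt n)$, and showed that a smaller ratio is impossible with
sublinear recourse. To our knowledge, no earlier algorithm combines
polylogarithmic recourse with a ratio bounded in terms of $n$ alone.

For bipartite matching with fixed servers and arriving clients, Gupta,
Krishnaswamy and Sandeep~\cite{gks} achieve logarithmic ratio and logarithmic
amortized recourse. There the optimal weight never decreases. If clients and
servers may both arrive and depart, their algorithm is randomized and its
recourse depends on the aspect ratio.

We borrow several ingredients. Setting points aside to prepare for a known
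number of arrivals is due to Matuschke et al.~\cite{msv}; for $L=2$ and
insertions only, our amortized algorithm is essentially a periodic restart of
theirs. Rebuilding on geometric time scales goes back to Bentley and
Saxe~\cite{bs} and was used for matchings in~\cite{gks}. Rebuilding in the
background follows Overmars and van Leeuwen~\cite{ovl}. The relation between
matchings and degree parities is classical~\cite{ej}. Our lower bounds sum over
time windows of all dyadic lengths, in the spirit of P\u{a}tra\c{s}cu and
Demaine~\cite{pd}.

\section{Stability framework}\label{sec:framework}

Let $(X,d)$ be a metric space whose distances the algorithm can query. The
input is a sequence of sets $P_0=\emptyset,P_1,P_2,\ldots\subseteq X$, each of
even size at most $n$, with $|P_t\sd P_{t-1}|\le2$. Thus an update may insert
or delete two points. We put $P_t=\emptyset$ for $t<0$. After update $t$ the
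algorithm outputs a perfect matching $M_t$ of $P_t$. Logarithms have base $2$.

The length of an edge $e=uv$ is $\ell(e)=d(u,v)$. For a multigraph $F$ we write
$|F|$ for its number of edges and $w(F)$ for their total length. For a finite
set $A$ of even size, $\mu(A)$ is a fixed minimum-weight perfect matching of
$A$, and $\|A\|=w(\mu(A))$. The optimal weight at time $t$ is therefore
$\|P_t\|$.

\subsection{Algorithmic models}

An algorithm has \emph{ratio} $\alpha$ if $w(M_t)\le\alpha\|P_t\|$ for all $t$.
Its \emph{worst-case recourse} is at most $r$ if $|M_t\sd M_{t-1}|\le r$ for
all $t$. Its \emph{amortized recourse} is at most $r$ if the first $t$ updates
cause at most $rt$ changes in total, for all $t$. Counting only deleted edges,
as some papers do, alters the recourse by at most a factor $2$ and an additive
constant. For randomized algorithms we require these bounds in expectation, on
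every fixed input sequence.

In the terminology of~\cite{msvw-stab}, our algorithms are \emph{state-aware}:
they know the past but not the future. Our lower bounds also apply to
\emph{clairvoyant} algorithms, which know the entire sequence.
Table~\ref{tab:results} gives an overview.

\begin{table}[t]
\centering
\caption{Our bounds for dynamic minimum-weight perfect matching.}
\label{tab:results}
\smallskip
\begin{tabular}{l|l|l|l}
Setting & Recourse & Ratio & \\ \hline
Any metric, deterministic & $O(Ln^{1/L})$, amortized & $2L-1$
  & Theorem~\ref{thm:amortized}\\
Any metric, deterministic & $O(Ln^{1/L})$, worst case & $20L$
  & Theorem~\ref{thm:worst}\\
Line, clairvoyant & $r$, amortized & $\Omega(\log n/\log(2+r/\log n))$
  & Theorem~\ref{thm:lower}\\
Line, clairvoyant & below $(\lfloor\log n\rfloor-1)/4$ & unbounded
  & Theorem~\ref{thm:threshold}
\end{tabular}
\end{table}

\subsection{From multigraphs to matchings}

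All multigraphs are finite and have no loops. The \emph{boundary} $\partial F$
of a multigraph $F$ on $X$ is its set of vertices of odd degree. If $F+F'$
denotes the union with multiplicities, then
$\partial(F+F')=\partial F\sd\partial F'$. The next lemma shows that it
suffices to maintain a light multigraph with boundary $P_t$. This multigraph
may use points that have already been deleted.

\begin{lemma}\label{lem:join}
Let $F$ be an initially empty multigraph that undergoes edge insertions and
deletions. We can maintain a perfect matching $M$ of $\partial F$ with
$w(M)\le w(F)$, making at most seven changes to $M$ per edge operation.
\end{lemma}
\begin{proof}
At every vertex we pair up the incident edge ends, leaving one unpaired if the
degree is odd. Following the pairs decomposes $F$ into closed and open trails.
Each vertex of $\partial F$ is an end of exactly one open trail. Let $M$
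connect the two ends of each open trail. The triangle inequality gives
$w(M)\le w(F)$.

When an edge $uv$ is inserted or deleted, we restore the pairing by forming at
most one new pair at $u$ and at most one at $v$. This affects at most three of
the existing open trails: the one that contains a deleted edge, and one ending
at each of $u$ and $v$. The number of open trails changes by at most one, so at
most four new open trails arise.
\end{proof}

The lemma gives $\|\partial F\|\le w(F)$ for every $F$. Taking
$F=\mu(A)+\mu(B)$, we obtain
\begin{equation}\label{eq:triangle}
\|A\sd B\|\le\|A\|+\|B\|.
\end{equation}

\section{Amortized stability}\label{sec:amortized}

The weaker of our two requirements bounds only the total number of changes, so
an algorithm may occasionally rebuild a large part of its solution.

\subsection{Amortized stability analysis}

We measure the distance between two inputs by the size of their symmetric
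difference. A matching is then $k$-optimal for $P$ if it is optimal for some
$Q$ with $|P\sd Q|\le k$. An arbitrary such matching may be far too heavy, so
we select the cheapest one. A \emph{$j$-core} of $P$ is a set $Q\subseteq P$ of
even size that minimizes $\|Q\|$ subject to $|P\setminus Q|\le2j$. It can be
found in polynomial time by computing a minimum-weight matching with a
prescribed number of edges~\cite{edmonds}. A core stays cheap during the next
$j$ updates, whatever they are.

\begin{lemma}\label{lem:core}
If $Q$ is a $j$-core of $P$, and $P'$ is a set of even size with
$|P\sd P'|\le2j$, then $\|Q\|\le\|P'\|$.
\end{lemma}
\begin{proof}
Keep the edges of $\mu(P')$ that have both endpoints in $P$. A point of $P$
that they do not cover either lies in $P\setminus P'$ or is matched to a point
of $P'\setminus P$. There are at most $|P\sd P'|\le2j$ such points. Hence the
covered points form a candidate for $Q$, of weight at most $\|P'\|$.
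\end{proof}

The optimal matching of a core is not a perfect matching of the current input.
We repair it using a second core with a smaller parameter, repair that one
using a third, and so on. Neighboring cores differ in few points, and
by~\eqref{eq:triangle} their difference has a cheap matching. Each repair
connects two cores directly, so its weight does not depend on the other
repairs. The losses therefore add up instead of multiplying.

\subsection{Amortized stability of matchings}

Fix integers $b\ge2$ and $L\ge1$ with $b^L\ge n$. At time $t$ we use a chain of
sets
\[
Q_0(t)=P_t,\quad Q_1(t),\quad\dots,\quad Q_{L-1}(t),\quad Q_L(t)=\emptyset .
\]
For $1\le i<L$, whenever $t$ is a multiple of $b^i$, we let $Q_i(t)$ be a
$b^i$-core of $P_t$. At other times $Q_i$ does not change. We maintain
\[
F_t=\sum_{i=0}^{L-1}\mu\bigl(Q_i(t)\sd Q_{i+1}(t)\bigr).
\]
The boundaries telescope, so $\partial F_t=Q_0(t)\sd Q_L(t)=P_t$.

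\paragraph{Number of changes.}
Large terms of this sum change rarely.

\begin{lemma}\label{lem:changes}
The first $t$ updates cause at most $8bLt$ edge operations on the multigraph.
\end{lemma}
\begin{proof}
We always have $|Q_i(t)\sd P_t|\le4b^i$. For $1\le i<L$, the core omits at most
$2b^i$ points, and fewer than $b^i$ updates have happened since it was
computed. For $i=0$ the claim is trivial, and for $i=L$ it follows from
$n\le b^L$. So term $i$ has at most $4b^{i+1}$ edges. It changes only at
multiples of $b^i$, and replacing it takes at most $8b^{i+1}$ operations.
\end{proof}

\paragraph{Solution quality.}
Each core contributes to two terms.

\begin{lemma}\label{lem:quality}
At all times, $w(F_t)\le(2L-1)\|P_t\|$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:core} gives $\|Q_i(t)\|\le\|P_t\|$ for $1\le i<L$.
By~\eqref{eq:triangle},
\[
w(F_t)\le\|P_t\|+2\sum_{i=1}^{L-1}\|Q_i(t)\|\le(2L-1)\|P_t\|.\qedhere
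\]
\end{proof}

Combining Lemmas~\ref{lem:join}, \ref{lem:changes} and~\ref{lem:quality} with
$b=\lceil n^{1/L}\rceil$ gives the following theorem.

\begin{theorem}\label{thm:amortized}
For every integer $L\ge1$ there is a deterministic algorithm that maintains a
perfect matching in any metric space with ratio $2L-1$ and amortized recourse
$O(Ln^{1/L})$.
\end{theorem}

\section{Worst-case stability}\label{sec:worst}

The algorithm above sometimes replaces its whole matching in one update. We now
spread this work over time. The parities must be right and the weight must be
small at every intermediate moment.

\subsection{Worst-case stability analysis}

We use two kinds of \emph{moves} on a multigraph. A \emph{doubling} adds two
parallel copies of an edge. A \emph{shortcut} replaces two edges $uv$ and $vx$
by the edge $ux$, or just removes them if $u=x$. Each move preserves the
boundary and consists of at most three edge operations.

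\begin{lemma}\label{lem:morph}
If $\partial H=\partial H'$, then $H$ can be transformed into $H'$ by at most
$|H|+2|H'|$ moves, such that the weight never exceeds $w(H)+2w(H')$.
\end{lemma}
\begin{proof}
First add two copies of every edge of $H'$. The result is $H'+Z$ with
$Z=H+H'$, and all degrees in $Z$ are even. While $Z$ is nonempty, some vertex
has two incident edges in $Z$, and we apply a shortcut to them. This keeps the
degrees in $Z$ even, decreases $|Z|$, and does not increase the weight. After
at most $|H|+|H'|$ shortcuts only $H'$ remains.
\end{proof}

\subsection{Worst-case stability of matchings}

Again let $b\ge2$ and $b^L\ge n$, and put $Q_0(t)=P_t$ and $Q_L(t)=\emptyset$.
For $1\le i\le L$, \emph{epoch $j$ of level $i$} consists of the times $t$ with
$jb^i<t\le(j+1)b^i$. Every epoch of level $i$ lies inside one epoch of level
$i+1$.

\paragraph{Moving the cores.}
Fix a level $1\le i<L$ and write $\tau=b^i$. Let $C^j$ be a $3\tau$-core of
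$P_{j\tau}$, and let $G^j=\mu(C^{j-1}\sd C^j)$. Both are known when epoch $j$
begins. Since
\[
|C^{j-1}\sd C^j|\le6\tau+2\tau+6\tau=14\tau ,
\]
we can divide $G^j$ into $\tau$ \emph{batches} of at most seven edges, one
batch $E_i(t)$ for each time $t$ of epoch $j$. We set $Q_i(t)=\emptyset$ for
$t\le0$ and
\[
Q_i(t)=Q_i(t-1)\sd\partial E_i(t).
\]
Thus $Q_i$ moves from $C^{j-1}$ to $C^j$ during epoch $j$. The batches of level
$L$ are empty.

\begin{lemma}\label{lem:track}
Let $1\le i\le L$, and let $t$ lie in epoch $j$ of level $i$. Then:
\begin{enumerate}
\item[(a)] $|Q_i(t)\sd P_t|\le22b^i$;
\item[(b)] in each of the epochs $j-1$ and $j$, the batches of level $i$ have
total weight at most $2\|P_t\|$;
\item[(c)] $\|Q_i(s)\|\le2\|P_t\|$ whenever $(j-1)b^i\le s\le t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=L$, part (a) follows from $n\le b^L$ and the other parts are trivial.
Let $i<L$. We have $Q_i(t)\sd C^j\subseteq C^{j-1}\sd C^j$, as well as
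$|C^j\sd P_{j\tau}|\le6\tau$ and $|P_{j\tau}\sd P_t|\le2\tau$. This proves (a).

At most $3\tau$ updates have happened since time $(j-2)\tau$. By
Lemma~\ref{lem:core}, each of $\|C^{j-2}\|$, $\|C^{j-1}\|$ and $\|C^j\|$ is at
most $\|P_t\|$. Now (b) follows from~\eqref{eq:triangle}.

For (c), there are $h\in\{j-1,j\}$ and a split $G^h=G'+G''$ such that
\[
Q_i(s)=C^{h-1}\sd\partial G'=C^h\sd\partial G''.
\]
By (b), one of $G'$ and $G''$ has weight at most $\|P_t\|$. We
apply~\eqref{eq:triangle} to the corresponding expression.
\end{proof}

\paragraph{Maintaining the layers.}
For $0\le i<L$ let $D_i(t)=Q_i(t)\sd Q_{i+1}(t)$. We maintain a multigraph
$H_i(t)$ with boundary $D_i(t)$, which we call \emph{layer $i$}. The sum of the
layers has boundary $P_t$. Layer $0$ is recomputed after every update as
$H_0(t)=\mu(D_0(t))$.

Now fix $1\le i<L$, let $\tau=b^i$, and consider epoch $j$ of level $i$. Define
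\[
N^j=\mu\bigl(D_i(j\tau)\bigr),\qquad
B^j(t)=\sum_{j\tau<s\le t}\bigl(E_i(s)+E_{i+1}(s)\bigr),\qquad
B^j=B^j\bigl((j+1)\tau\bigr).
\]
Then $\partial B^j(t)=D_i(j\tau)\sd D_i(t)$. In particular,
$N^{j-1}+B^{j-1}$ and $N^j$ both have boundary $D_i(j\tau)$. During epoch $j$
we transform the former into the latter using Lemma~\ref{lem:morph}, and we
spread the moves evenly over the $\tau$ updates. If $Y(t)$ is the state of this
transformation at time $t$, we set
\[
H_i(t)=Y(t)+B^j(t).
\]
This multigraph has boundary $D_i(t)$. At the end of the epoch it equals
$N^j+B^j$, which is where the next transformation starts. Before the first
update all these multigraphs are empty.

\begin{lemma}\label{lem:layer}
Each layer undergoes $O(b)$ edge operations per update and has weight at most
$20\|P_t\|$ at time $t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:track}, layer $0$ has at most $11b$ edges and weight at most
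$3\|P_t\|$. Let $i\ge1$, and let $t$ lie in epoch $j$ of level $i$.

Lemma~\ref{lem:track}(a) gives $|N^{j-1}|,|N^j|\le22b\tau$, and we have
$|B^{j-1}|\le14\tau$. So the transformation takes $O(b\tau)$ moves, which is
$O(b)$ per update. In addition, $B^j(t)$ gains at most $14$ edges per update.

Let $j'$ be the epoch of level $i+1$ that contains $t$. Each of the epochs
$j-1$ and $j$ of level $i$ lies inside epoch $j'-1$ or epoch $j'$ of level
$i+1$. We can thus apply Lemma~\ref{lem:track} to both levels. Part (b) bounds
$w(B^{j-1})$ and $w(B^j(t))$ by $4\|P_t\|$ each. Part (c)
and~\eqref{eq:triangle} bound $w(N^{j-1})$ and $w(N^j)$ by $4\|P_t\|$ each.
Lemma~\ref{lem:morph} now gives $w(Y(t))\le16\|P_t\|$, and hence
$w(H_i(t))\le20\|P_t\|$.
\end{proof}

We apply Lemma~\ref{lem:join} to the sum of the $L$ layers.

\begin{theorem}\label{thm:worst}
For all integers $b\ge2$ and $L\ge1$ with $b^L\ge n$ there is a deterministic
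algorithm that maintains a perfect matching in any metric space with ratio
$20L$ and worst-case recourse $O(bL)$. It takes polynomial time per update.
\end{theorem}

\section{Limits of stability}\label{sec:lower}

Our algorithms lose a multiple of the optimal weight at each of $L$ time
scales. We now show that this cannot be avoided. We use fixed sequences of
insertions and argue about the output matchings only, so the bounds hold for
clairvoyant algorithms.

\subsection{Lower bound analysis}

If the points inserted during a time window are far apart, then the matching
must change along paths that connect them. Such a path has either many edges or
long edges. The next lemma covers both cases.

\begin{lemma}\label{lem:window}
Suppose that the updates $t+1,\dots,t+m$ insert $2m$ points with pairwise
distances at least $\delta$. Then
\[
\sum_{e\in M_t\sd M_{t+m}}\min\{\ell(e),\delta\}\ \ge\ m\delta .
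\]
\end{lemma}
\begin{proof}
In the graph $M_t\sd M_{t+m}$ the new points have degree $1$, and all other
points have degree $0$ or $2$. So the graph contains $m$ disjoint paths whose
ends are new points. Each path has length at least $\delta$, and this remains
true if every edge length is capped at $\delta$.
\end{proof}

We will charge the short edges in this sum to the recourse, and the long edges
to the weight of the matching. For this we need an input on which the lemma
applies to all windows at once.

\subsection{Lower bounds on the line}

Throughout, $n\ge4$ and $\lambda=\lfloor\log n\rfloor-1$.

\paragraph{Constructing the input.}
Let $\varphi=(\sqrt5-1)/2$, and let $x_j\in[0,1)$ be the fractional part of
$j\varphi$. Update $t$ inserts $x_{2t-1}$ and $x_{2t}$. We recall the standard
separation property of this sequence.

\begin{lemma}\label{lem:golden}
For $i<j$ we have $|x_i-x_j|\ge1/(3(j-i))$.
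\end{lemma}
\begin{proof}
Let $q=j-i$. Then $|x_i-x_j|=|p-q\varphi|$ for some integer $p$, and we may
assume that this value is below $1/2$. The product
\[
(p-q\varphi)(p-q\varphi+\sqrt5\,q)=p^2+pq-q^2
\]
is an integer, and it is nonzero because $\varphi$ is irrational. The second
factor has absolute value at most $1/2+\sqrt5\,q<3q$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every algorithm with amortized recourse at most $r$ has ratio at least
\[
\frac{\lambda}{48\log(8+64r/\lambda)} .
\]
This holds for insertions of at most $n$ points on the line, even if the
algorithm is randomized and clairvoyant.
\end{theorem}
\begin{proof}
Let $T=2^{\lambda-1}$ and perform $2T$ updates, which insert $4T\le n$ points.
Let $R$ be the total number of changes, and let $W=\sum_{u\le2T}w(M_u)$. The
optimal weight never exceeds $1$. So if the ratio is $\alpha$, then
$\mathbb E[R]\le2Tr$ and $\mathbb E[W]\le2T\alpha$.

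Consider the $\lambda T$ windows $(t,m)$ with $0\le t<T$ and
$m\in\{1,2,4,\dots,T\}$. Put $\delta_m=1/(6m)$. By Lemmas~\ref{lem:window}
and~\ref{lem:golden},
\begin{equation}\label{eq:windows}
\frac{\lambda T}{6}\ \le\ \sum_m\ \sum_t\ \sum_{e\in M_t\sd M_{t+m}}
\min\{\ell(e),\delta_m\}.
\end{equation}
Let $K=\max\{1,8r/\lambda\}$. Call a term of this sum \emph{short} if
$\ell(e)\le\delta_m/K$, and \emph{long} otherwise.

We charge a short term to an update in its window that inserts or removes the
edge $e$. For fixed $m$, one such change lies in at most $m$ windows. It is
charged only if $m\ell(e)\le1/(6K)$. Since $m$ ranges over powers of two, its
total charge is at most $1/(3K)$. Hence the short terms sum to at most
$R/(3K)$.

We charge a long term to the pair $(e,u)$, where $u\in\{t,t+m\}$ is the time
with $e\in M_u$. For fixed $m$, a pair is charged at most twice. The values
$\delta_m\le\ell(e)$ sum to at most $2\ell(e)$. There are at most $\log K+1$
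values with $\ell(e)<\delta_m<K\ell(e)$, and for each of them the term equals
$\ell(e)$. Hence the long terms sum to at most $2(\log K+3)W$.

Taking expectations in~\eqref{eq:windows} and dividing by $T$, we get
\[
\frac\lambda6\le\frac{2r}{3K}+4\alpha\log(8K)
\le\frac\lambda{12}+4\alpha\log(8+64r/\lambda).\qedhere
\]
\end{proof}

The proof uses only that the optimal weight is at most $1$. The same bound
therefore holds for the ratio to the minimum spanning tree, which also
strengthens the lightness lower bound of~\cite{bft}.

\paragraph{Very small recourse.}
To complete the picture, we show that logarithmic recourse is needed for any
guarantee at all. The argument is elementary, and we do not claim priority for
this observation.

\begin{theorem}\label{thm:threshold}
For every $\alpha\ge1$, every algorithm with ratio $\alpha$ has amortized
recourse at least $\lambda/4$. This holds in the setting of
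Theorem~\ref{thm:lower}.
\end{theorem}
\begin{proof}
Let $n'=2^{\lambda+1}\le n$ and $\varepsilon=1/(8\alpha n)$. For $0\le j<n'$
with binary expansion $j=\sum_h j_h2^h$, put $y_j=\sum_h j_h\varepsilon^h$. We
insert $y_0,y_1,\dots$ in this order, two at a time, and write $M(N)$ for the
matching on the first $N$ points. The \emph{rank} of an edge $y_jy_{j'}$ is the
lowest position in which the expansions of $j$ and $j'$ differ. An edge of rank
$h$ has length between $\varepsilon^h/2$ and $2\varepsilon^h$.

Suppose that $2^i$ divides $N$, where $i\ge1$. Every residue class modulo
$2^{i-1}$ then contains an even number of the indices below $N$. Matching
within these classes has weight at most $n\varepsilon^{i-1}$. An edge of rank
below $i-1$ has length at least
$\varepsilon^{i-2}/2=4\alpha n\varepsilon^{i-1}$. By Markov's inequality,
$M(N)$ contains such an edge with probability at most $1/4$.

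Now let $1\le i\le\lambda$, and let $N<n'$ be an odd multiple of $2^i$. Then
$2^{i+1}$ divides $N+2^i$. With probability at least $1/2$, the matching $M(N)$
has no edge of rank below $i-1$, and $M(N+2^i)$ has no edge of rank below $i$.
Each of the $2^i$ residue classes modulo $2^i$ contains an odd number of the
indices below $N$, so some edge of $M(N)$ leaves it. Such an edge has rank at
most $i-1$. In the event just described, $M(N)$ thus has at least $2^{i-1}$
edges of rank exactly $i-1$, and none of them is in $M(N+2^i)$.

For fixed $i$ there are $n'/2^{i+1}$ choices of $N$, and their time intervals
are disjoint. So the expected number of deletions of edges of rank $i-1$ is at
least $n'/8$. Summing over $i$ gives $\lambda n'/8$ expected changes during
$n'/2$ updates.
\end{proof}

We can now state the full trade-off.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that the following holds for all sufficiently
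large $n$. With recourse $r<c\log n$, no algorithm has a ratio that depends
only on $n$. With recourse $C\log n\le r\le n$, the best possible ratio is
\[
\Theta\!\left(\frac{\log n}{\log(r/\log n)}\right).
\]
The bounds are the same for the line and for general metrics, with or without
deletions, for amortized and worst-case recourse, and for deterministic and
randomized algorithms.
\end{theorem}
\begin{proof}
The lower bounds are Theorems~\ref{thm:lower} and~\ref{thm:threshold}. For the
upper bound, let the recourse in Theorem~\ref{thm:worst} be at most $c_0bL$,
where $c_0\ge1$, and put $C=16c_0^2$. Choose
$b=\lfloor r/(2c_0\log n)\rfloor$ and $L=\lceil\log n/\log b\rceil$. Then
$b\ge\sqrt{r/\log n}\ge2$. Hence $L\le2\log n$, so the recourse is at most $r$.
The ratio is $20L\le20+40\log n/\log(r/\log n)$, which has the stated order
because $r\le n$.
\end{proof}

In particular, a constant ratio $\alpha$ requires polynomial recourse, namely
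$n^{\Theta(1/\alpha)}$.

\section{Two variants}\label{sec:variants}

\subsection{Two-stage robust matching}

In the model of~\cite{msv}, we first output a perfect matching $M$ of a set
$P$. Then $2k$ points arrive, where $k$ is not known in advance, and we output
a perfect matching $M'$ of the enlarged set $P'$. An algorithm is
\emph{$(\alpha,\beta)$-robust} if both matchings have ratio $\alpha$ and
$|M\setminus M'|\le\beta k$. As there is only one round of changes, we can
space the cores by their weight instead of by their size. We need the standard
fact that cores can be nested.

\begin{lemma}\label{lem:nested}
Let $|P|=2m$. There are sets $P=C_0\supset C_1\supset\dots\supset C_m=\emptyset$
such that $C_j$ is a $j$-core of $P$ and $|P\setminus C_j|=2j$.
\end{lemma}
\begin{proof}
Removing an edge does not increase the weight. So the points covered by a
minimum-weight matching with $m-j$ edges form a $j$-core. Let $N$ and $N'$ be
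minimum-weight matchings with $s$ and $s+1$ edges. Their symmetric difference
contains a path $\Pi$ that is augmenting for $N$. The matchings $N\sd\Pi$ and
$N'\sd\Pi$ have $s+1$ and $s$ edges, and total weight $w(N)+w(N')$. So both are
optimal for their sizes. The first covers all points covered by $N$. The lemma
follows by induction on $s$.
\end{proof}

\begin{theorem}\label{thm:twostage}
There is a $(9,1)$-robust algorithm for every metric space that does not need
to know $k$.
\end{theorem}
\begin{proof}
Take the sets of Lemma~\ref{lem:nested} and put $a_j=\|C_j\|$. Let $j_0=0$.
While $j_i<m$, let $j_{i+1}$ be the smallest $j>j_i$ with $a_j\le a_{j_i}/2$;
it exists because $a_m=0$. In the first stage we output
\[
M=\bigcup_i\mu\bigl(C_{j_i}\setminus C_{j_{i+1}}\bigr).
\]
By~\eqref{eq:triangle}, term $i$ has weight at most $\frac32a_{j_i}$. The terms
from $i$ onward form a perfect matching of $C_{j_i}$, of weight at most
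$3a_{j_i}$. In particular, $w(M)\le3\|P\|$.

In the second stage, let $i$ be the largest index with $j_i\le k$. We keep the
part of $M$ on $C_{j_i}$ and add $\mu(P'\setminus C_{j_i})$. This deletes at
most $j_i\le k$ edges. If $j_i=m$, the result is optimal. Otherwise
$j_i\le k<j_{i+1}$, and the choice of $j_{i+1}$ together with
Lemma~\ref{lem:core} gives $a_{j_i}\le2a_k\le2\|P'\|$. Hence
\[
w(M')\le3a_{j_i}+\bigl(\|P'\|+a_{j_i}\bigr)\le9\|P'\|.\qedhere
\]
\end{proof}

\subsection{Bipartite matching}

Now every point is either a client or a server. An update inserts or deletes
one point. There are always at most $n$ clients, and at least as many servers
as clients. Every client must be matched to a server of its own.

\begin{theorem}\label{thm:bipartite}
For every integer $L\ge1$ there is a deterministic algorithm for this problem
in any metric space with ratio $20L$ and worst-case recourse $O(Ln^{1/L})$.
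\end{theorem}
\begin{proof}
We first reduce to equal numbers of clients and servers. Let $N$ and $N'$ be
optimal matchings before and after an update. A component of $N\sd N'$ that
avoids the updated point is a cycle, or a path between two servers that are
present at both times. Switching it preserves the feasibility of either
matching, so its two halves have equal weight. We may therefore choose $N'$
such that $N\sd N'$ is empty or a single path. The set of points covered by the
optimal matching then changes in at most two points per update. It suffices to
maintain a perfect bipartite matching of this set.

We represent the set by the function $P_t$ that is $+1$ on its clients, $-1$ on
its servers, and $0$ elsewhere. For a finitely supported function
$A\colon X\to\mathbb Z$ with sum zero, let $|A|=\sum_x|A(x)|$. Let $\mu(A)$ be
a minimum-weight perfect matching directed from the positive to the negative
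units of $A$, and let $\|A\|$ be its weight. Multigraphs are now directed, and
$\partial F$ is outdegree minus indegree. The proof of Theorem~\ref{thm:worst}
carries over as follows.

In Lemma~\ref{lem:join} we pair as many incoming with outgoing edge ends as
possible at each vertex. The open trails then lead from the positive to the
negative units of $\partial F$, and an edge operation again requires at most
one new pair at each endpoint. This gives $\|A\pm B\|\le\|A\|+\|B\|$. A core
omits equally many clients and servers, and the proof of Lemma~\ref{lem:core}
is unchanged. In Lemma~\ref{lem:morph}, a doubling adds an edge and its
reverse, and a shortcut replaces a directed path of two edges. The multigraph
$Z$ consists of $H$ and the reverse of $H'$, so $\partial Z=0$ and a shortcut
is available whenever $Z$ is nonempty. Finally, we put
\[
G^j=\mu(C^j-C^{j-1}),\qquad Q_i(t)=Q_i(t-1)+\partial E_i(t),\qquad
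D_i=Q_i-Q_{i+1},
\]
and we reverse the edges of $E_{i+1}(s)$ in $B^j(t)$. The estimates in
Lemmas~\ref{lem:track} and~\ref{lem:layer} use only the triangle inequalities
for $|\cdot|$ and $\|\cdot\|$, Lemmas~\ref{lem:core} and~\ref{lem:morph}, and
the bound $|Q_i(t)-C^j|\le|C^j-C^{j-1}|$ during epoch $j$. All of these still
hold. We take $b=\lceil(2n)^{1/L}\rceil$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined, up to constant factors, how good a dynamic perfect matching
can be for a given recourse. The upper bound can be phrased in terms of
$k$-optimal solutions. It rests on three facts: the optimal weight
is subadditive, a small instance has a small solution, and the sum of several
solutions can be turned into a single solution in a stable way. Other problems
with these properties may admit the same treatment.

Some finer questions remain. We have not determined the constant in the
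exponent of $n^{\Theta(1/\alpha)}$. In particular, our bounds do not recover
the ratio $2$ that is possible on the line with recourse
$O(\sqrt n)$~\cite{bss}. For bipartite matching we proved only the upper bound.
Finally, our algorithms depend on the history of the input, and we do not know
whether the same trade-off can be reached by a stateless algorithm, whose
matching depends only on the current points.

\end{document}
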